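\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\df}{\,\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title[The stochastic NLS via truncation on a dyadic time grid]
{The nonlinear stochastic Schr\"odinger equation via truncation on a dyadic time grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

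\begin{document}

\begin{abstract}
We give a short proof of Hornung's existence and uniqueness theorem for the stochastic NLS with power-type noise in $L^2(\R^d)$. The equation is cut off at one fixed small height, and the cutoff is restarted at every point of a dyadic time grid. A single contraction estimate gives the local theory for subcritical and critical powers alike, and global existence follows from a union bound over the grid. For conservative noise, the argument covers all subcritical powers.
\end{abstract}
\maketitle

\section{Introduction}

We are concerned with the Cauchy problem
\begin{equation}\label{SNLS}
\left\{
\begin{aligned}
\mathrm{d}u&=\Big(\im\Delta u-\im\lambda|u|^{\alpha-1}u-\frac12\sum_{m=1}^\infty|e_m|^2|u|^{2(\gamma-1)}u\Big)\df t
-\im\sum_{m=1}^\infty e_m|u|^{\gamma-1}u\df\beta_m,\\
u(0)&=u_0\in L^2(\R^d)
\end{aligned}\right.
\end{equation}
on a time interval $[0,T]$. The $\beta_m$ are independent Brownian motions and the $e_m$ are bounded functions on $\R^d$. The powers $\alpha=1+\frac4d$ and $\gamma=1+\frac2d$ are critical for the $L^2$-scaling. When all $e_m$ are real, the two sums combine to a Stratonovich differential and the noise is called conservative.

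The $L^2$-theory for linear noise, $\gamma=1$, begins with de Bouard and Debussche \cite{dBD}, who treated part of the subcritical range of $\alpha$. Barbu, R\"ockner and Zhang \cite{BRZ} reached the whole range for smooth, decaying coefficients by a rescaling transformation. With the stochastic Strichartz estimate of Brze\'zniak and Millet \cite{BM}, Hornung \cite[Theorem 1.1]{Hor} handled bounded coefficients and nonlinear noise. He proved local existence and uniqueness up to and including the critical powers. For subcritical $\alpha$ he proved global existence if $\gamma=1$, or if the noise is conservative and
\begin{equation}\label{HornungRange}
1<\gamma<1+\frac{\alpha-1}{\alpha+1}\,\frac{4+d(1-\alpha)}{4\alpha+d(1-\alpha)}.
\end{equation}

The proof in \cite{Hor} has three parts. For subcritical powers, each nonlinear term is multiplied by a cutoff that depends on two Strichartz norms of the solution on $[0,t]$, and the height of the cutoff is sent to infinity. Critical powers need a second construction, in which a small cutoff is restarted at successive stopping times, and a second uniqueness proof. Global existence rests on a pathwise continuity argument on a random partition of $[0,T]$, followed by interpolation of moments. The resulting inequality closes under condition \eqref{HornungRange}.

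Two recent papers are close to our subject. Sauerbrey and van Winden \cite{SvW} develop a local theory for initial values in $H^1$. For such data and conservative noise, they obtain global solutions for all $L^2$-subcritical powers, without \eqref{HornungRange}. Fukuizumi, Killip and Vi\c{s}an \cite{FKV} study the critical model with $d=1$, $\gamma=3$, one constant coefficient and no $\lambda$-term. They give a concise proof of local existence for it and, restarting at stopping times, prove global existence and scattering for small mass.

This note has two aims:
\begin{itemize}
\item to obtain the whole local theory from one construction, with no distinction of cases and no restart at random times;
\item to prove global existence without a continuity argument, a random partition or interpolation.
\end{itemize}
The result reads as follows. The notions of solution are those of \cite{Hor} and are recalled in Definition \ref{DefSolution}.

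\begin{Theorem}\label{main}
Let $u_0\in L^2(\R^d)$, $\lambda\in\{-1,1\}$ and $\sum_m\norm{e_m}_{L^\infty}^2<\infty$.
\begin{enumerate}
\item[a)] For $\alpha\in(1,1+\frac4d]$ and $\gamma\in[1,1+\frac2d]$, problem \eqref{SNLS} has a local mild solution with almost surely positive lifetime, and local mild solutions are unique.
\item[b)] This solution is global if $\alpha<1+\frac4d$ and $\gamma=1$.
\item[c)] It is also global if $\alpha<1+\frac4d$, $\gamma<1+\frac2d$ and every $e_m$ is real valued.
\end{enumerate}
\end{Theorem}

This contains \cite[Theorem 1.1]{Hor}. Indeed, for subcritical $\alpha$ the last fraction in \eqref{HornungRange} lies in $(0,1)$, so \eqref{HornungRange} implies $\gamma-1<\frac{\alpha-1}{2}<\frac2d$.

Here is the plan. Section \ref{SecSetting} contains the linear estimates. In Section \ref{SecLocal} we divide $[0,T]$ into $2^n$ equal cells. On each cell we cut off the equation once a space-time norm of the solution, counted from the start of that cell, exceeds a small number $\nu$. The height $\nu$ stays fixed, and the cutoff is removed by refining the grid. Since any given solution is small on all cells of a fine enough grid, this yields uniqueness together with existence. In Section \ref{SecGlobal} we observe that, for subcritical powers, the norm on one cell has size $2^{-n\delta}$ in every $L^p(\Omega)$, for some $\delta>0$. The probability that the cutoff ever acts is therefore $O(2^n2^{-n\delta p})$, and it remains to take $p$ large.

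Several ingredients are borrowed. Cutting off by a running space-time norm goes back to \cite{dBD}, and a small height is used in \cite{Hor}. A Lipschitz bound for the truncated function itself, and a contraction in a norm with equal time and space exponents, appear in \cite[Section 3]{FKV}. Describing all nonlinear terms by one growth exponent follows Kato \cite{Kato} and \cite{SvW}. The computation of the mass is standard, see \cite{dBD,BRZ,Hor}. A union bound over a deterministic time grid is the device of Bourgain's invariant measure argument \cite{Bou}; moments of the mass take the place of the invariant measure here. What we add is the cutoff restarted on a dyadic grid, and the derivation of all three assertions from it.

\section{Setting and linear estimates}\label{SecSetting}

\begin{Assumption}
The following data are fixed throughout.
\begin{itemize}
\item[i)] $d\in\N$, $T>0$, $u_0\in L^2=L^2(\R^d)$, $\lambda\in\{-1,1\}$, $\alpha\in(1,1+\frac4d]$, $\gamma\in[1,1+\frac2d]$.
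\item[ii)] A filtered probability space $(\Omega,\F,(\F_t),\Prob)$ with the usual conditions, carrying independent real $(\F_t)$-Brownian motions $\beta_m$.
\item[iii)] Functions $e_m\in L^\infty(\R^d;\mathbb{C})$ with $\mu:=\sum_m\norm{e_m}_{L^\infty}^2<\infty$.
\end{itemize}
\end{Assumption}

Constants $C$ may depend on these data, and $C_p$ also on $p$. They never depend on the time interval or on the grid. Define
\[
r:=\max\{\alpha+1,2\gamma\}\in\Big(2,2+\frac4d\Big],\qquad
\frac2q+\frac dr=\frac d2,\qquad
\delta:=\frac1r-\frac1q=\frac{d+2}{2r}-\frac d4 .
\]
Then $2<r\le q<\infty$ and $\delta\ge0$. Moreover, $\delta>0$ exactly when both powers are subcritical. For $I=[a,b]\subset[0,T]$ put
\[
E_I:=C(I;L^2)\cap L^q(I;L^r),\qquad X_I:=L^r(I;L^2)\cap L^r(I;L^r),
\]
each with the maximum of the two norms. The solution space of \cite{Hor} is $E_I$, while our fixed point argument takes place in $X_I$. H\"older's inequality in time gives
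\begin{equation}\label{gain}
\norm{u}_{X_I}\le C|I|^\delta\norm{u}_{E_I}.
\end{equation}
Pairs $z=(f,g)$ of a drift and a noise coefficient are measured in
\[
Z_I:=X_I'\times L^2(I;\ell^2(L^2)),\qquad\text{where}\quad X_I'=L^{r'}(I;L^2)+L^{r'}(I;L^{r'})
\]
is the dual of $X_I$. Let $U(t):=e^{\im t\Delta}$. For predictable $z$ with paths in $Z_I$, set
\[
K_az(t):=\int_a^tU(t-s)f(s)\df s+\sum_m\int_a^tU(t-s)g_m(s)\df\beta_m(s),\qquad t\in I.
\]
The first integral is a Bochner integral in $H^{-1}\supset L^2+L^{r'}$. We write $\chi_\sigma$ for the indicator function of $[0,\sigma]$. Pulling $U(t)$ out of the integrals, we see that
\begin{equation}\label{rules}
K_0z(t)=U(t-a)K_0z(a)+K_az(t)\quad(t\ge a),\qquad
K_az=K_a(\chi_\sigma z)\ \text{ on }[a,\sigma]
\end{equation}
for every stopping time $\sigma$. Apart from basic It\^o calculus, we use two published results.

\begin{Prop}[Strichartz estimates, {\cite[Theorem 2.3.3]{Caz}}]\label{Strichartz}
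Let $\xi\in L^2$, $f_1\in L^1(I;L^2)$ and $f_2\in L^{q'}(I;L^{r'})$. Then $w=U(\cdot-a)\xi+\int_a^\cdot U(\cdot-s)(f_1+f_2)(s)\df s$ belongs to $E_I$, and
\[
\norm{w}_{E_I}\le C\big(\norm{\xi}_{L^2}+\norm{f_1}_{L^1(I;L^2)}+\norm{f_2}_{L^{q'}(I;L^{r'})}\big).
\]
\end{Prop}

\begin{Prop}[Burkholder's inequality, \cite{Brz,Sei}]\label{BDG}
Let $B$ be a separable $2$-smooth Banach space, for instance $L^2$ or $L^q(0,T;L^r)$, and let $p\in[2,\infty)$. For predictable $B$-valued processes $\psi_m$,
\[
\E\sup_{t\in I}\Big\Vert\sum_m\int_a^t\psi_m\df\beta_m\Big\Vert_B^p
\le C_{p,B}\,\E\Big(\sum_m\int_I\norm{\psi_m}_B^2\df s\Big)^{p/2}.
\]
If the right-hand side is finite, the integral exists and has continuous paths.
\end{Prop}

The references use the Gaussian radonifying norm of $(\psi_m)$, which is dominated by the $\ell^2(B)$-norm because $B$ has type $2$. The next estimate combines the two propositions. Its stochastic part, and the argument for it, are due to \cite{BM}.

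\begin{Prop}\label{linear}
Let $p\in[2,\infty)$, let $\xi\in L^p(\Omega;L^2)$ be $\F_a$-measurable and let $z\in L^p(\Omega;Z_I)$ be predictable. Then $w=U(\cdot-a)\xi+K_az$ is adapted, has paths in $E_I$, and
\[
\norm{w}_{L^p(\Omega;E_I)}+|I|^{-\delta}\norm{w}_{L^p(\Omega;X_I)}
\le C_p\big(\norm{\xi}_{L^p(\Omega;L^2)}+\norm{z}_{L^p(\Omega;Z_I)}\big).
\]
\end{Prop}

\begin{proof}
By \eqref{gain} it suffices to bound the first term. As $q'\le r'$, the space $X_I'$ embeds into $L^1(I;L^2)+L^{q'}(I;L^{r'})$ with norm at most $C$. So Proposition \ref{Strichartz} applies pathwise to $\xi$ and $f$.

For the stochastic convolution we use Proposition \ref{BDG} twice. With $B=L^2$ and $\psi_m(s)=U(-s)g_m(s)$ it gives continuity and the bound in $C(I;L^2)$. With $B=L^q(0,T;L^r)$ we take
\[
\psi_m(s):=\big[t\mapsto\mathbf 1_{[s,b]}(t)U(t-s)g_m(s)\big].
\]
Proposition \ref{Strichartz} shows $\norm{\psi_m(s)}_B\le C\norm{g_m(s)}_{L^2}$. By the stochastic Fubini theorem, applied after pairing with a test function of $(t,x)$, the $B$-valued integral $\sum_m\int_I\psi_m\df\beta_m$ equals the stochastic convolution on $I$. This gives the bound in $L^q(I;L^r)$.
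\end{proof}

We collect the nonlinear terms of \eqref{SNLS} in $N(u):=(F(u),G(u))$, where
\[
F(u):=-\im\lambda|u|^{\alpha-1}u-\frac12\sum_m|e_m|^2|u|^{2(\gamma-1)}u,\qquad
G_m(u):=-\im e_m|u|^{\gamma-1}u .
\]
Lemma \ref{nonlinear} below shows that $N$ maps $X_I$ into $Z_I$. Integrands are identified if they agree $\mathrm{d}t\otimes\Prob$-almost everywhere. With this convention, a predictable $L^2$-valued process with paths in $X_I$ is also predictable in $L^2\cap L^r\subset L^{2\gamma}$, being the limit of its spatial mollifications.

\begin{Definition}\label{DefSolution}
Let $\sigma\le T$ be a stopping time. A \emph{solution up to $\sigma$} is an adapted process $v$ with paths in $E_{[0,\sigma]}$ such that, almost surely,
\[
v=U(\cdot)u_0+K_0N(\chi_\sigma v)\quad\text{on }[0,\sigma].
\]
Here $\chi_\sigma v$ is extended by zero to $[0,T]$. Let $p\in(1,\infty)$.
\begin{enumerate}
\item[a)] A \emph{local mild solution} with lifetime $\tau$ consists of stopping times $\tau_n\nearrow\tau$ and a process $u$ which, for each $n$, is a solution up to $\tau_n$ with $\E\norm{u}_{E_{[0,\tau_n]}}^p<\infty$.
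\item[b)] \emph{Uniqueness} means that any two local mild solutions almost surely agree at all times before the smaller lifetime.
\item[c)] The solution is \emph{global} if $\tau=T$ almost surely and $u\in L^p(\Omega;E_{[0,T]})$.
\end{enumerate}
\end{Definition}

Our construction does not depend on $p$, and Theorem \ref{main} is proved for all $p$ at once.

\section{Truncation on a grid, local existence and uniqueness}\label{SecLocal}

We start with two deterministic lemmas, one on the nonlinearity and one on the cutoff.

\begin{Lemma}\label{nonlinear}
For $u,v\in X_I$ and $\kappa:=\big(|I|^{1/r}+\norm{u}_{X_I}+\norm{v}_{X_I}\big)^{r-2}$,
\[
\norm{N(u)-N(v)}_{Z_I}\le C\big(\kappa+\kappa^{1/2}\big)\norm{u-v}_{X_I}.
\]
In particular, since $N(0)=0$,
\begin{equation}\label{growth}
\norm{N(u)}_{Z_I}\le C\big(1+\norm{u}_{X_I}\big)^{r-1}.
\end{equation}
\end{Lemma}

\begin{proof}
Put $k:=1+(|u|+|v|)^{r-2}$. Both $\alpha-1$ and $2(\gamma-1)$ lie in $[0,r-2]$, so the mean value theorem gives the pointwise bounds
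\[
|F(u)-F(v)|\le Ck|u-v|,\qquad \sum_m|G_m(u)-G_m(v)|^2\le Ck|u-v|^2 .
\]
For $\psi\in X_I$, H\"older's inequality yields
\[
\int_I\int_{\R^d}k\,|u-v|\,|\psi|\df x\df t
\le\Big(|I|^{1-2/r}+\big(\norm{u}_{X_I}+\norm{v}_{X_I}\big)^{r-2}\Big)\norm{u-v}_{X_I}\norm{\psi}_{X_I},
\]
and the first factor is at most $2\kappa$. The estimate for $F$ follows by duality, and the estimate for $G$ by taking $\psi=u-v$.
\end{proof}

For $\nu>0$ let $\theta(x):=\min\{1,(2-x/\nu)_+\}$. For $u\in X_I$, $I=[a,b]$, define
\[
\Theta_Iu:=\theta_u\,u,\qquad \theta_u(t):=\theta\big(\norm{u}_{X_{[a,t]}}\big).
\]
On $[a,t]$, the function $\Theta_Iu$ depends only on $u|_{[a,t]}$, and it equals $u$ there if $\norm{u}_{X_{[a,t]}}\le\nu$. Also, $\Theta_I$ preserves predictability.

\begin{Lemma}\label{cutoff}
For $u,v\in X_I$ we have $\norm{\Theta_Iu}_{X_I}\le2\nu$ and $\norm{\Theta_Iu-\Theta_Iv}_{X_I}\le3\norm{u-v}_{X_I}$.
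\end{Lemma}

\begin{proof}
Let $s_u$ be the largest $t\in I$ with $\norm{u}_{X_{[a,t]}}\le2\nu$. Then $\theta_u$ vanishes after $s_u$, which proves the first bound. For the second we may assume $s_u\le s_v$, so that
\[
\Theta_Iu-\Theta_Iv=\theta_u(u-v)+(\theta_u-\theta_v)\chi_{s_v}v .
\]
Now use $0\le\theta_u\le1$, $|\theta_u-\theta_v|\le\nu^{-1}\norm{u-v}_{X_I}$ and $\norm{\chi_{s_v}v}_{X_I}\le2\nu$.
\end{proof}

Let $\D_n$ be the set of the $2^n$ \emph{cells} $[j2^{-n}T,(j+1)2^{-n}T]$, $0\le j<2^n$, and write $\Phi_I(u):=K_aN(\Theta_Iu)$. The truncated problem on this grid is
\begin{equation}\label{truncated}
u_n(0)=u_0,\qquad u_n=U(\cdot-a)u_n(a)+\Phi_I(u_n)\quad\text{on each }I=[a,b]\in\D_n.
\end{equation}

\begin{Prop}\label{fixedpoint}
There are $\nu\in(0,1)$ and $n_0\in\N$ with the following properties for $n\ge n_0$. For $I\in\D_n$ and predictable $u,v\in L^2(\Omega;X_I)$,
\begin{equation}\label{contraction}
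\norm{\Phi_I(u)-\Phi_I(v)}_{L^2(\Omega;X_I)}\le\tfrac12\norm{u-v}_{L^2(\Omega;X_I)}.
\end{equation}
Problem \eqref{truncated} has an adapted solution $u_n\in L^2(\Omega;E_{[0,T]})$.
\end{Prop}

\begin{proof}
By Proposition \ref{linear}, the two lemmas and $|I|^\delta\le T^\delta$, the Lipschitz constant of $\Phi_I$ is at most $C(\kappa+\kappa^{1/2})$, where $\kappa=(|I|^{1/r}+4\nu)^{r-2}$ and $C$ is independent of $\nu$. Since $r>2$, this is at most $\frac12$ when $\nu$ and $2^{-n_0}T$ are small.

Suppose that $u_n(a)\in L^2(\Omega,\F_a;L^2)$ has been constructed. Then $u\mapsto U(\cdot-a)u_n(a)+\Phi_I(u)$ is a contraction on the closed subspace of predictable elements of $L^2(\Omega;X_I)$. By Proposition \ref{linear}, its fixed point has an adapted version in $L^2(\Omega;E_I)$. This provides $u_n(b)\in L^2(\Omega,\F_b;L^2)$, and we pass to the next cell.
\end{proof}

From now on $\nu$ is fixed and $n\ge n_0$. For a predictable process $v$ with paths in $X_{[0,T]}$, put
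\[
[v]_n:=\max_{I\in\D_n}\norm{v}_{X_I},\qquad
\rho_n(v):=\max\big\{t\in[0,T]:[\chi_tv]_n\le\nu\big\}.
\]
The process $t\mapsto[\chi_tv]_n$ is adapted, continuous, nondecreasing and starts at $0$. Hence $\rho_n(v)$ is a strictly positive stopping time. The grids are nested and the integral is absolutely continuous, so along every path
\begin{equation}\label{refine}
[v]_n\searrow0,\qquad\text{and thus}\quad\rho_n(v)=T\ \text{ for all large }n.
\end{equation}
We define
\begin{equation}\label{defw}
\tau_n:=\rho_n(u_n),\qquad w_n:=U(\cdot)u_0+K_0N(\chi_{\tau_n}u_n).
\end{equation}

\begin{Prop}\label{comparison}
\begin{enumerate}
\item[a)] We have $w_n=u_n$ on $[0,\tau_n]$, so $u_n$ is a solution up to $\tau_n$. Moreover, $w_n\in L^p(\Omega;E_{[0,T]})$ for all $p<\infty$.
\item[b)] If $v$ is a solution up to $\sigma$ and $[\chi_\sigma v]_n\le\nu$ almost surely, then almost surely $v=u_n$ on $[0,\sigma]$ and $\sigma\le\tau_n$.
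\end{enumerate}
\end{Prop}

\begin{proof}
a) Up to time $\tau_n$ all cutoff factors in \eqref{truncated} equal $1$, so $w_n=u_n$ there by \eqref{rules}. Since $\norm{\chi_{\tau_n}u_n}_{X_{[0,T]}}\le2^n\nu$, the moment bounds follow from \eqref{growth} and Proposition \ref{linear}.

b) Let $I=[a,b]\in\D_n$ and suppose that $v=u_n$ on $[0,\sigma\wedge a]$, which is true for $a=0$. By hypothesis $\Theta_I(\chi_\sigma v)=\chi_\sigma v$. Subtracting the two equations and using \eqref{rules}, we get
\[
\chi_\sigma(v-u_n)=\chi_\sigma\big(\Phi_I(\chi_\sigma v)-\Phi_I(\chi_\sigma u_n)\big)\quad\text{on }I.
\]
The $L^2(\Omega;X_I)$-norm of the left-hand side is finite, and by \eqref{contraction} it is at most half of itself. So it vanishes, and $v=u_n$ on $[0,\sigma\wedge b]$ by continuity. Induction over the cells gives $v=u_n$ on $[0,\sigma]$. Hence $[\chi_\sigma u_n]_n\le\nu$, which means $\sigma\le\tau_n$.
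\end{proof}

\begin{proof}[Proof of Theorem \ref{main} a)]
Since $[\chi_{\tau_n}u_n]_{n+1}\le[\chi_{\tau_n}u_n]_n\le\nu$, Proposition \ref{comparison} gives $\tau_n\le\tau_{n+1}$ and $u_{n+1}=u_n$ on $[0,\tau_n]$. Therefore
\[
u:=u_n\ \text{ on }[0,\tau_n],\qquad\tau:=\sup_n\tau_n>0
\]
defines a local mild solution, for every $p$.

Let $v$ be any solution up to some $\sigma$. Proposition \ref{comparison} b) applies to $v$ with the stopping time $\sigma\wedge\rho_n(\chi_\sigma v)$. By \eqref{refine}, along almost every path this time equals $\sigma$ for large $n$. Thus $\sigma\le\tau$ and $v=u$ on $[0,\sigma]$ almost surely. Every local mild solution is therefore a restriction of $u$, which proves uniqueness.
\end{proof}

\section{Global existence}\label{SecGlobal}

The process $w_n$ from \eqref{defw} follows $u$ until $\tau_n$ and evolves freely afterwards. We first bound its mass $M_n(t):=\norm{w_n(t)}_{L^2}^2$ independently of $n$.

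\begin{Prop}\label{mass}
Almost surely, for all $t\in[0,T]$,
\begin{equation}\label{massformula}
M_n(t)=\norm{u_0}_{L^2}^2+2\sum_m\int_0^{t\wedge\tau_n}\int_{\R^d}\operatorname{Im}(e_m)\,|w_n|^{\gamma+1}\df x\df\beta_m .
\end{equation}
If $\gamma=1$ or if all $e_m$ are real valued, then
\begin{equation}\label{massbound}
\sup_{n\ge n_0}\ \sup_{t\in[0,T]}\norm{w_n(t)}_{L^p(\Omega;L^2)}\le C_p,\qquad 2\le p<\infty .
\end{equation}
\end{Prop}

\begin{proof}
Write $w=w_n$, $(f,g)=N(\chi_{\tau_n}w)$ and $\langle\phi,\psi\rangle=\operatorname{Re}\int\phi\overline\psi\df x$. The heat operator $P_\varepsilon=e^{\varepsilon\Delta}$ is symmetric, commutes with $U$ and maps $H^{-1}$ into $L^2$. So $U(-t)P_\varepsilon w(t)$ is an $L^2$-valued It\^o process, and It\^o's formula for its squared norm reads
\begin{align*}
\norm{P_\varepsilon w(t)}_{L^2}^2=\norm{P_\varepsilon u_0}_{L^2}^2
&+\int_0^t\Big(2\langle f,P_{2\varepsilon}w\rangle+\sum_m\norm{P_\varepsilon g_m}_{L^2}^2\Big)\df s\\
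&+2\sum_m\int_0^t\langle g_m,P_{2\varepsilon}w\rangle\df\beta_m .
\end{align*}
The $P_\varepsilon$ are contractions on $L^2$ and $L^r$ and converge strongly to the identity as $\varepsilon\to0$. Hence, pathwise, $P_{2\varepsilon}w\to w$ in $X_{[0,T]}\cap C([0,T];L^2)$ and $P_\varepsilon g\to g$ in $L^2(0,T;\ell^2(L^2))$. As $(f,g)\in Z_{[0,T]}$, every term converges, the stochastic integral in probability. The formula therefore holds without the heat operators. It reduces to \eqref{massformula} by the pointwise identities
\[
2\operatorname{Re}\big(F(w)\overline w\big)+\sum_m|G_m(w)|^2=0,\qquad
\operatorname{Re}\big(G_m(w)\overline w\big)=\operatorname{Im}(e_m)|w|^{\gamma+1}.
\]

If the $e_m$ are real, $M_n$ is constant. If $\gamma=1$, the quadratic variation of $M_n$ has density at most $4\mu M_n^2$, and $\sup_tM_n(t)$ has all moments by Proposition \ref{comparison} a). For integers $k\ge2$, It\^o's formula then gives
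\[
\E M_n(t)^k\le\norm{u_0}_{L^2}^{2k}+2k(k-1)\mu\int_0^t\E M_n(s)^k\df s ,
\]
and \eqref{massbound} follows from Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} b) and c)]
In both cases $\delta>0$ and \eqref{massbound} holds.

\emph{Step 1: the union bound.} Let $p\ge2$ and $I=[a,b]\in\D_n$. By \eqref{rules},
\begin{equation}\label{restart}
w_n=U(\cdot-a)w_n(a)+K_aN(\chi_{\tau_n}u_n)\quad\text{on }I.
\end{equation}
The definition of $\tau_n$ gives $\norm{\chi_{\tau_n}u_n}_{X_I}\le\nu$, so $\norm{N(\chi_{\tau_n}u_n)}_{Z_I}\le C$ by \eqref{growth}. Proposition \ref{linear} and \eqref{massbound} now yield
\[
\norm{w_n}_{L^p(\Omega;X_I)}\le C_p2^{-n\delta}.
\]
If $\tau_n<T$, then $[\chi_{\tau_n}u_n]_n=\nu$, and so $\norm{w_n}_{X_I}\ge\nu$ on at least one cell. By Markov's inequality,
\begin{equation}\label{union}
\Prob(\tau_n<T)\le\sum_{I\in\D_n}\nu^{-p}\,\E\norm{w_n}_{X_I}^p\le C_p2^{n(1-\delta p)} .
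\end{equation}

\emph{Step 2: conclusion.} Let $n_*:=\inf\{n\ge n_0:\tau_n=T\}$, so that $\Prob(n_*>n)=\Prob(\tau_n<T)$. Since $p$ in \eqref{union} is arbitrary, $n_*$ is almost surely finite and $2^{n_*}$ has moments of every order. Thus $\tau=T$, and $u=U(\cdot)u_0+K_0N(u)$ on $[0,T]$ by \eqref{rules}. Finally, $\norm{u}_{X_{[0,T]}}\le2^{n_*}\nu$, so \eqref{growth} and Proposition \ref{linear} show that $u\in L^p(\Omega;E_{[0,T]})$ for all $p<\infty$.
\end{proof}

\begin{Remark}
If no moments are required, the same argument works for all subcritical $\alpha,\gamma$ and complex $e_m$. By \eqref{massformula}, $M_n$ is a nonnegative local martingale, so $\Prob(\sup_tM_n(t)>R^2)\le R^{-2}\norm{u_0}_{L^2}^2$ for $R>0$. Multiply \eqref{restart} by the indicator of $\{M_n(a)\le R^2\}\in\F_a$ before applying Proposition \ref{linear}. Then \eqref{union} becomes
\[
\Prob(\tau_n<T)\le R^{-2}\norm{u_0}_{L^2}^2+C_p(1+R)^p\,2^{n(1-\delta p)} .
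\]
Fix $p>1/\delta$, let $n\to\infty$ and then $R\to\infty$. It follows that $n_*<\infty$ almost surely, so $u$ is a solution up to $T$.
\end{Remark}

\end{document}
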